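\documentclass[leqno,12pt]{amsart}

\usepackage{amsmath, amssymb, a4wide, enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\newcommand{\lieA}{{\mathfrak a}}
\newcommand{\lieG}{{\mathfrak g}}
\newcommand{\lieK}{{\mathfrak k}}
\newcommand{\lieN}{{\mathfrak n}}
\newcommand{\lieP}{{\mathfrak p}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Span}{span}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}

\title[Affine hulls of maximal tori]
{Extrinsically Symmetric Spaces and the Affine Hulls of their Maximal Tori}
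\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C35, 53C40}
\keywords{extrinsically symmetric spaces, Clifford tori, maximal tori, planar geodesics}

\begin{document}

\begin{abstract}
We show that an isometric immersion of a symmetric space of compact type and rank $r$ into a Euclidean space is extrinsically symmetric as soon as each maximal torus is mapped into an affine subspace of dimension $2r+1$. This bound is optimal. For arbitrary compact symmetric spaces we determine the isometric immersions in which all maximal tori span the least possible dimension $2r$.
\end{abstract}

\maketitle

\section*{Introduction}

A submanifold of a Euclidean space $E$ is \emph{extrinsically symmetric} if the reflection in each of its affine normal spaces preserves it. \textsc{Eschenburg}, \textsc{Heintze} and \textsc{Quast} \cite{EHQ} proved that a compact symmetric space $X\subset E$ has this property precisely when its maximal tori are \emph{Clifford tori}, that is, products of round circles in mutually orthogonal planes. If $X$ has rank $r$, such a torus spans $2r$ dimensions.

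We show that for $X$ of compact type no assumption on the shape of the tori is needed, and that there is even one dimension to spare. By Theorem \ref{THM: main}, \emph{$X$ is extrinsically symmetric if and only if every maximal torus spans at most $2r+1$ dimensions}. With $2r+2$ this fails for every $X$ that has an extrinsically symmetric embedding (Remark \ref{REM: sharp}). For an arbitrary compact symmetric space whose maximal tori span $2r$ dimensions, the only further possibility is a factor which is a flat $l$-torus in $\R^{2l}$ (Theorem \ref{THM: flat factor}). The immersions are not assumed to be equivariant.

In rank one, the bound $2r$ means that all geodesics are planar. This case is covered by the work of \textsc{Hong} \cite{Hong}, \textsc{Little} \cite{Little} and \textsc{Sakamoto} \cite{Saka}. The bound $2r+1$ allows the geodesics to be arbitrary space curves, and Theorem \ref{THM: main} then extends \textsc{Liebmann}'s rigidity theorem for $S^2\subset\R^3$ to any codimension. The case of $S^2$ is the hardest one and occupies Section \ref{SECT: spheres}. The related results of \textsc{Ferus} and \textsc{Schirrmacher} \cite{FS} and of \textsc{Nikolayevsky} \cite{Niko} assume that the geodesics have constant Frenet curvatures, which here has to be proved.

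\section{Maximal tori and their affine hulls}
\label{SECT: tori}

All manifolds are connected and all immersions are smooth. Let $X$ be a compact symmetric space of rank $r$ and $f:X\to E$ an isometric immersion with second fundamental form $\alpha$. We call $f$ \emph{extrinsically symmetric} if it is a covering of an extrinsically symmetric submanifold. By \textsc{Ferus} \cite{Ferus} this is equivalent to $\nabla\alpha=0$.

For a maximal torus $T$ we put $d(T)=\dim\aff f(T)$. We write $\lieA=T_xT$ for its tangent space at a point $x$, and $\lieA^\perp$ for the orthogonal complement of $\lieA$ in $T_xX$. Let $\gamma_v$ be the image under $f$ of the geodesic with initial vector $v$, and let $q(v)=\|\alpha(v,v)\|^2$. For $v,w\in T_xX$ we have
\begin{equation}\label{EQ: third}
\ip{\gamma_v'''(0)}{w}=-\ip{\alpha(v,v)}{\alpha(v,w)}=-\tfrac14\,dq_v(w),
\end{equation}
and the normal part of $\gamma_v'''(0)$ is $(\nabla_v\alpha)(v,v)$.

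\begin{lemma}\label{LEM: Cartan}
\begin{enumerate}[(i)]
\item If $\alpha(v,v)=0$, then $\alpha(v,\cdot)=0$ and $\mathrm{Ric}(v,v)=0$.
\item If $\alpha(v,v)\neq0$ for all nonzero $v\in\lieA$, then $\alpha(\lieA,\lieA)$ spans at least $r$ dimensions. In case of equality
\begin{equation}\label{EQ: normal form}
\alpha(v,w)=\sum_{i=1}^r\omega_i(v)\omega_i(w)\,n_i\qquad(v,w\in\lieA)
\end{equation}
with orthonormal vectors $n_i$ and a basis $\omega_1,\dots,\omega_r$ of $\lieA^*$. The basis is unique up to signs and order.
\end{enumerate}
\end{lemma}

\begin{proof}
The Gauss equation gives $0\leq\mathrm{Ric}(v,v)=\ip{\alpha(v,v)}{\mathrm{tr}\,\alpha}-\|\alpha(v,\cdot)\|^2$, and hence (i). It also shows that $\ip{\alpha(\cdot,\cdot)}{\alpha(\cdot,\cdot)}$ is totally symmetric on $\lieA$. By a theorem of \textsc{Cartan} (see \cite{Moore72}), every symmetric bilinear map $\R^r\times\R^r\to\R^r$ with this property and with trivial kernel has the form \eqref{EQ: normal form}. In particular its image spans $\R^r$. Uniqueness holds because the multiples of the $\omega_i^2$ are the only forms of rank one among the components of $\alpha|_{\lieA}$.
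\end{proof}

The $\omega_i$ are found by diagonalizing one generic component of $\alpha|_\lieA$ with respect to another. The eigenvalues are simple, so the $\omega_i$ locally depend smoothly on parameters. Applying (ii) to a flat torus at a point farthest from the origin gives the bound of \textsc{Tompkins} \cite{Tomp}: an immersed flat $k$-torus spans at least $2k$ dimensions. Thus $d(T)\geq2r$.

After passing to a finite cover, $X=T^k\times Y$ with a flat torus $T^k$ and a simply connected space $Y=G/K$ of compact type. Here $G$ denotes the universal cover of the transvection group of $Y$, and $\lieG=\lieK\oplus\lieP$ its Lie algebra. For a maximal torus $T=T^k\times T_Y$ let $\lieA_Y\subset\lieG$ consist of the infinitesimal transvections along $T_Y$, and put $\lieN_T=[\lieA_Y,\lieG]$.

\begin{lemma}\label{LEM: generate}
The Killing fields in $\lieN_T$ are normal to $T$ along $T$, and they generate $\lieG$.
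\end{lemma}

\begin{proof}
Choose the base point anywhere in $T$. Then $\lieN_T$ is the sum of the root spaces, and its $\lieP$-part is $\lieA^\perp$. The centralizer of $\lieA_Y$ is the orthogonal complement of $\lieN_T$ and normalizes it. Hence $\lieN_T$ generates an ideal. The complementary ideal commutes with $\lieN_T+\lieA_Y\supset\lieP$ and is therefore zero.
\end{proof}

We use this as follows. Let $\Phi$ be a smooth function on $TX$ such that, for each $T$, its derivatives along $\lieN_T$ vanish at all vectors $v$ tangent to $T$. Then $g\mapsto\Phi(gv)$ is annihilated by the left invariant fields from $\lieN_T$, so $\Phi$ is $G$-invariant. If the assumption holds only over an open set $U\subset X$, then $g\mapsto\Phi(gv)$ is locally constant where $gv$ is based in $U$. The same argument applies to functions on $X\times X$, with pairs of points of $T$ in place of $v$.

\begin{lemma}\label{LEM: helices}
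Assume $d(T)\leq2r+1$ for all $T$, and that $\|\gamma_v^{(j)}(t)\|$ is independent of $t$ for all $v$ and all $j\geq1$. Then $d(T)=2r$ for all $T$, and $f$ is extrinsically symmetric.
\end{lemma}

\begin{proof}
Let $\gamma$ be the image of a dense geodesic of $T$. All inner products $\ip{\gamma^{(i)}}{\gamma^{(j)}}$ with $i,j\geq1$ are constant, so $\gamma$ has constant Frenet curvatures. Being bounded, it has the form $(\rho_1e^{ia_1t},\dots,\rho_me^{ia_mt})$ in $\aff f(T)\cong\C^m$. Thus $m\leq r$, and $f(T)$ lies in an $m$-dimensional Clifford torus. It follows that $m=r$ and that $f(T)$ is this torus. Hence $\gamma_v'''(0)$ is tangent for every $v$, and $\nabla\alpha=0$ by the Codazzi equation.
\end{proof}

Part (ii) of the next result reverses an argument from \cite[Lemma 2.6]{EHQ}.

\begin{proposition}\label{PROP: criterion}
Let $X$ be of compact type with $d(T)\leq2r+1$ for all $T$.
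\begin{enumerate}[(i)]
\item For all $x$ and $\lieA\subset T_xX$, the span of $\alpha(\lieA,\lieA)$ has dimension $r$.
\item If $dq_v(\lieA^\perp)=0$ for all $x$, $\lieA$ and $v\in\lieA$, then $f$ is extrinsically symmetric.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V_j$ be the span of the derivatives of $f|_T$ at $x$ of orders $1,\dots,j$. Thus $V_2=\lieA\oplus\Span\alpha(\lieA,\lieA)$ is orthogonal to $\lieA^\perp$, and $\dim V_2\geq2r$ by Lemma \ref{LEM: Cartan}.

Suppose that on an open set $U$ we have $V_j\perp\lieA^\perp$ for all $j$ and all $T$. Let $v$ be tangent to $T$ and based in $U$. Let $J$ be the variation field of $\gamma=\gamma_v$ induced by an element of $\lieN_T$. Near $t=0$ we have $\ip{\gamma^{(i)}}{J}=0$ for all $i\geq1$. Repeated differentiation gives $\ip{\gamma^{(j)}}{J^{(j)}}=0$. By Lemma \ref{LEM: generate}, the functions $v\mapsto\|\gamma_v^{(j)}(0)\|^2$, among them $q$, are locally $G$-invariant over $U$. If $U=X$, then Lemma \ref{LEM: helices} applies.

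(i) Let $U$ be the open set of points at which $\dim V_2=2r+1$ for some $\lieA$. At such a point this holds for a dense set of $\lieA$, by analyticity along the connected isotropy group. For these $\lieA$ all $V_j$ with $j\geq2$ equal $V_2$. By continuity, $V_j\perp\lieA^\perp$ on $U$ for all $\lieA$. Now $q|_\lieA$ determines $\ip{\alpha}{\alpha}$ on $\lieA$ by polarization, and hence determines $\dim V_2$. The local invariance of $q$ therefore shows that $U$ is closed. Since $U=X$ contradicts Lemma \ref{LEM: helices}, $U$ is empty.

(ii) By \eqref{EQ: third} we have $V_3\perp\lieA^\perp$. At points of $T$ with $V_3\neq V_2$, the bound on $d(T)$ gives $V_j=V_3$ for all $j\geq3$. On the interior of the remaining set $V_2$ is locally constant, and the same conclusion holds. By continuity we may take $U=X$.
\end{proof}

\section{Spheres whose great circles are space curves}
\label{SECT: spheres}

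\begin{theorem}\label{THM: sphere}
Let $f:S^2\to E$ be an isometric immersion of a round sphere which maps each great circle into an affine $3$-space. Then $q$ is constant on the unit circle of each tangent plane.
\end{theorem}

Throughout this section we assume that $f$ is a counterexample. We first show that $df$ is algebraic, and then obtain a contradiction from its complex poles.

Let $S^2\subset\R^3$ be the unit sphere with metric $g$, and let $J$ be the rotation of its tangent planes by a right angle. We may assume $E=\aff f(S^2)$. Then $N=\dim E\geq4$ by \textsc{Liebmann}'s theorem. Call a tangent vector $v$ \emph{good} if $dq_v(Jv)\neq0$. There is a non-empty open set $\Omega$ of points at which all but finitely many directions are good. A \emph{good circle} is a great circle tangent to a good vector based in $\Omega$.

For good $v$, equation \eqref{EQ: third} shows that
$$\Pi(v)=v\wedge\alpha(v,v)\wedge\gamma_v'''(0)\neq0 .$$
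The three factors therefore span the direction space $W(v)$ of the affine hull of the \emph{whole} curve $\gamma_v$. Moreover $W(v)$ is not orthogonal to $Jv$. On each tangent plane $\Pi$ is a homogeneous polynomial. Hence the intersection $L_x$ of the spaces $W(v)$ at $x\in\Omega$ is already obtained from any infinite set of good directions.

\begin{lemma}\label{LEM: shrink}
After shrinking $\Omega$, the following holds at each $x\in\Omega$: the image of $\alpha$ spans at least two dimensions, $L_x\cap T_xS^2=0$, and $\dim L_x\leq1$.
\end{lemma}

\begin{proof}
Let $N^1$ be the span of the image of $\alpha$. If $N^1$ is a line on an open subset of $\Omega$, it is parallel there by the Codazzi equation, since $\alpha$ is nondegenerate. So a piece of the surface lies in a $3$-space. This space then contains the images of all good circles through a point of the piece, contradicting $N\geq4$. We may thus assume $\dim N^1\geq2$ on $\Omega$.

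Suppose $Jv\in W(v)$ on an open set of good vectors. Differentiating along geodesics gives $\alpha(v,Jv)\in\R\alpha(v,v)$, so that $\dim N^1=1$. Hence we may assume that $T_xS^2\not\subset W(v)$ for all but finitely many directions at each $x\in\Omega$. This gives $L_x\cap T_xS^2=0$.

Finally, suppose that $L_x$ contains a plane $P$. Then $W(v)=P\oplus\R v$, so $P$ is the graph of a linear map $A:N^1\to T_xS^2$. We get $A\alpha(v,v)=\lambda(v)v$ with a linear form $\lambda$. If $\lambda\neq0$, then $A$ is bijective and $\alpha(v,v)=0$ on $\ker\lambda$, contradicting Lemma \ref{LEM: Cartan}. If $\lambda=0$, then $A=0$ and $W(v)\perp Jv$, which is also impossible.
\end{proof}

We now use the polynomial dependence of $\Pi$ on $v$, an idea taken from \textsc{Timorin}'s work on planarizations \cite{Timo}. Consider all affine equations on $E$ whose coefficients are rational functions of $z\in\R P^2$ and which are satisfied by $f(z)$ for all $z\in S^2$ where they are defined. For generic $z$, that is, outside a proper algebraic subset, they define an affine subspace $\Lambda_z\ni f(z)$ depending rationally on $z$. For each $x\in\Omega$, the equations
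$$(p-f(x))\wedge\Pi\big(z-\ip zx x\big)=0\qquad(p\in E)$$
are among them. Thus $\Lambda_z$ lies in the affine hull of the image of each good circle through $z$. In particular $\Lambda_z\subset f(z)+L_z$ for generic $z\in\Omega$. So either $f$ is rational, or the $\Lambda_z$ are lines and $\Lambda_z=f(z)+L_z$ for generic $z\in\Omega$.

\begin{lemma}\label{LEM: concurrent}
If the $\Lambda_z$ are lines, then they have a common point or are parallel.
\end{lemma}

\begin{proof}
Assume the contrary. Let $\cU$ be the $(N+1)$-dimensional space of affine functions on $E$, regarded as functions on $S^2$. Then:
\begin{itemize}
\item[$(*)$] For every non-empty open set of good circles, the elements of $\cU$ vanishing on at least one of these circles span $\cU$.
\end{itemize}
Otherwise these elements would have a common zero in the projective closure of $E$. It would lie on the closure of $f(z)+L_z=\Lambda_z$ for an open set of $z$, and hence for all generic $z$.

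Let $e(z)$ be a local direction field of $\Lambda_z$ on $\Omega$. It is not tangent. Differentiating $e\in W(v)$ along the geodesic gives $de(v)\in W(v)$. Suppose that $de(v)\in\Span(e,v)$ for all $v$ over an open set. Then $de=a\otimes e+\lambda\,df$ with a $1$-form $a$ and a function $\lambda$. From $d(de)=0$ we get $da=0$ and $d\lambda=\lambda a$. After rescaling $e$ we have $e=\lambda f+\mathrm{const}$ with constant $\lambda$, so the lines are concurrent or parallel. We may therefore assume that
$$W(v)=\Span(e,v,de(v))$$
for generic $v$ at each $x\in\Omega$. These spaces span $E$, so $N\in\{4,5\}$.

\emph{The case $N=5$.} Let $e_1,e_2$ be an orthonormal basis of $T_xS^2$ and $z_i=\ip z{e_i}$. Write
$$f(z)-f(x)=u_0e+u_1e_1+u_2e_2+u_1'de(e_1)+u_2'de(e_2).$$
The five coefficients are independent elements of $\cU$, with $z_1u_2=z_2u_1$ and $z_1u_2'=z_2u_1'$ on $S^2$. Hence $u_i=z_ih$ and $u_i'=z_ih'$ for smooth functions $h,h'$ on $S^2$. Put $H_x=\Span(h,h')$.

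If the linear form $\ell$ defines a good circle through $x$, then $\ell H_x$ is the space of all elements of $\cU$ vanishing on that circle, since both spaces have dimension two. So $H_x=H_{x'}$ whenever $x,x'\in\Omega$ lie on a good circle. Thus $H_x=H$ is constant on an open set, and $\ell H\subset\cU$ for all linear forms $\ell$. By $(*)$ we can write $1=\ell h+\ell'h'$. This is absurd at a common zero of $\ell$ and $\ell'$ on $S^2$.

\emph{The case $N=4$.} The hyperplane containing the image of a generic good circle $\{\ell=0\}$ is spanned by the lines $\Lambda_z$ with $\ell(z)=0$. It therefore depends rationally on $\ell$, and is the zero set of some $\Xi(\ell)\in\cU$, where $\Xi$ is a homogeneous polynomial map with coprime components. The components remain coprime on the pencil of circles through a generic $x\in\Omega$. On this pencil the hyperplane is also given by $\det(p-f(x),e,v,de(v))=0$. So $\deg\Xi\leq2$, and after multiplying by linear factors we may assume $\deg\Xi=2$.

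For $z$ on a good circle, and by continuity for all $z\in S^2$, the quadratic form $\ell\mapsto\Xi(\ell)(z)$ vanishes on the plane $\ell(z)=0$. Hence
$$\Xi(\ell)(z)=\ell(z)\,\ell(y(z))$$
with a smooth map $y:S^2\to\R^3$. We extend $y$ to $\R^3\setminus\{0\}$, positively homogeneous of degree zero.

We claim that $\operatorname{div}y=0$. For $w\in T_zS^2$ take $\ell=\ip{Jw}{\cdot}$, and let $\nu(w)$ be the normal part at $z$ of the gradient of $\Xi(\ell)$ in $E$. It is quadratic in $w$. Differentiating twice along a geodesic gives
$$\ip{\nu(w)}{\alpha(v,v)}=2\ip{Jw}{v}\ip{Jw}{dy(v)}.$$
In particular $\nu(w)\perp\alpha(w,w)$. If the image of $\alpha$ spans a line, the left hand side vanishes. Otherwise the two components of $\alpha(w,w)$ are independent quadratic forms without a common real zero, and hence coprime. Then $\nu(w)$ is a fixed multiple of the rotation of $\alpha(w,w)$ by a right angle in the normal plane. In both cases the left hand side changes sign when $v$ and $w$ are interchanged. So $\ip{Jw}{dy(v)}$ is symmetric, which is the claim.

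The map $B\mapsto B(z,y(z))$ sends the $6$-dimensional space of symmetric bilinear forms on $\R^3$ to $\cU$, and it is onto by $(*)$. So there are forms $B\neq0$ and $C$ with
$$B(z,y(z))=0,\qquad C(z,y(z))=\|z\|.$$
Consequently $C-\lambda B$ is nondegenerate for all real $\lambda$. Since a real cubic has a root, $B$ is degenerate. If $B=\pm\ell\otimes\ell$, then $\ell(y)=0$ everywhere, which is impossible at the point $z$ with $C(z,\cdot)=\ell$. So the kernel of $B$ is a line $\R z_*$.

Differentiating $B(z,y)=0$ at $z_*$ gives $y(z_*)\in\R z_*$, and thus $C(z_*,z_*)\neq0$. On the $C$-orthogonal plane of $z_*$ the pencil $C-\lambda B$ has no real degenerate member, so $B$ is indefinite there. After adding a multiple of $B$ to $C$ and rescaling $B$, we therefore have, in suitable linear coordinates,
$$B(z,y)=z_1y_2+z_2y_1,\qquad\pm C(z,y)=z_1y_1-z_2y_2+z_3y_3 .$$
For $z_2>0$ write $y_1=uz_1$ and $y_2=-uz_2$, with $u$ homogeneous of degree $-1$. On the half-plane $z_1=0$, $z_2>0$, the equation $\operatorname{div}y=0$ reads $\partial_3y_3=z_2\partial_2u$. By Euler's identity, $\kappa=y_3+z_3u$ satisfies $\partial_3\kappa=0$ there. Being homogeneous of degree zero, $\kappa$ is constant on the half-plane. Thus
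$$\pm\|z\|=\kappa z_3+u\,(z_2^2-z_3^2).$$
Evaluating at $(0,1,1)$ and $(0,1,-1)$ gives a contradiction.
\end{proof}

\begin{lemma}\label{LEM: two forms}
For a suitable origin of $E$, one of the following holds.
\begin{enumerate}[(A)]
\item $f=\varphi F$, where $F$ is a homogeneous polynomial map with coprime components and $\varphi^2$ is a homogeneous rational function of degree $-2\deg F$.
\item $f=(\pi,\psi):S^2\to E'\oplus\R$, where the map $\pi$ and the tensor $d\psi^2$ are rational on $\R P^2$, and the summand $\R$ lies in $W(v)$ for generic good $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f$ is rational, we have (A). If the $\Lambda_z$ are parallel lines, we have (B), since $d\psi^2=g-\ip{d\pi}{d\pi}$.

Otherwise we may assume $\Lambda_z=\R F(z)$. The tensor $\bar g$ induced by $F/\|F\|$ is rational and positive semidefinite. With $\lambda=\|f\|^{-2}$, polar coordinates in $E$ give
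$$g-\lambda^{-1}\bar g=\frac{d\lambda^2}{4\lambda^3}.$$
This equation forces $\lambda$ to be the largest eigenvalue of $\bar g$ with respect to $g$. In particular $\lambda$ is algebraic on some open set. Each Galois conjugate of $\lambda$ is a generically positive eigenvalue of $\bar g$ and satisfies the same equation, so it equals $\lambda$. Thus $\lambda$ agrees on this open set with a rational function. That function satisfies the equation identically, so it is the largest eigenvalue at all generic points of $S^2$. Hence $\|f\|^2$ is rational, and (A) holds.
\end{proof}

We now continue $df$ analytically over $\C P^2$, extending all inner products bilinearly. There are at most two branches, which differ by $-\mathrm{id}$ in case (A) and by the sign of $d\psi$ in case (B). With $Q=\ip zz$ we have
$$g=\frac{\ip{dz}{dz}}{Q}-\frac{dQ^2}{4Q^2}.$$
This tensor is holomorphic and nondegenerate off the conic $\cQ=\{Q=0\}$, and its null curves there are the tangent lines of $\cQ$.

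Near a generic point of an irreducible curve $\Gamma$ we use coordinates $(t,s)$ with $\Gamma=\{t=0\}$. The \emph{order} of a series in $t^{1/2}$ is its lowest exponent. For $\Gamma=\cQ$, the coefficients $g_{tt}$ and $g_{ss}$ have orders $-2$ and $-1$. We call $\Gamma$ \emph{polar} if $\varphi^2$, respectively $\pi$, has a pole along it. In that case a local primitive of $df$ has a convergent expansion
\begin{equation}\label{EQ: expansion}
f=\sum_{j\geq-\sigma}t^jR_j(s)+c\log t,\qquad j\in\tfrac12\mathbb Z,\quad\sigma>0,\quad R:=R_{-\sigma}\neq0,
\end{equation}
where $c$ is constant because $df$ is closed.

\begin{lemma}\label{LEM: polar}
The conic $\cQ$ is polar, and no line is polar. Near a generic point of a non-polar curve, $df$ is bounded. In case (A), $\varphi^2$ does not vanish along any curve.
\end{lemma}

\begin{proof}
Suppose that a real rational function extends smoothly across a real point. Then its denominator divides its numerator in the ring of formal power series at that point, and hence in the local ring. So its reduced denominator does not vanish there. Applied to the squares of the components of $f$ in (A), and to $\pi$ in (B), this shows that polar curves have no real points. But every line has a real point.

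If $\cQ$ were not polar, then $g_{ss}$ would be bounded in (A), and $g-\ip{d\pi}{d\pi}$ would have rank two in (B). Both are false.

In (B), boundedness of $df$ follows from $d\psi^2=g-\ip{d\pi}{d\pi}$. In (A) it suffices to exclude $f=t^\kappa(R(s)+O(t))$ with $\kappa>0$ and $\Gamma\neq\cQ$. If $\kappa=\frac12$, boundedness of $g_{tt}$ gives $\ip RR=0$ and thus $\ip R{R'}=0$. So for every $\kappa>0$ both $g_{ss}$ and $g_{ts}$ vanish on $\Gamma$, contradicting nondegeneracy.
\end{proof}

\begin{lemma}\label{LEM: order}
Let $\Gamma$ be polar. Parametrize a generic line by $t$ near one of its intersection points with $\Gamma$. Then $\dot f\wedge\ddot f$ has order at most $-\sigma-2$.
\end{lemma}

\begin{proof}
Let $(0,s_0)$ be the intersection point. Write $\dot f=aR(s_0)+b$, with $b$ in a fixed complement of $\C R(s_0)$. Then $a$ has order $-\sigma-1$, and $b$ has some larger order $\beta$. So $a\dot b-\dot ab$ has order $\beta-\sigma-2$, and it suffices to show $\beta\leq0$.

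The condition $\beta>0$ is algebraic in the line and the intersection point, so assume that it holds identically. Then $c$, and the coefficients of $t^j$ with $0\neq j\leq1$ in the restriction of $f$ to the line, are multiples of $R(s_0)$. The condition does not depend on the choice of $(t,s)$. Take affine coordinates $(s,u)$ in which $\Gamma$ is locally a graph $u=h(s)$, and put $t=u-h(s)$. The transversal lines through $(0,s_0)$ are given by
$$s=s_0+\lambda t+\tfrac12h''(s_0)\lambda^3t^2+\dots,\qquad\lambda\in\C,$$
and $h''(s_0)\neq0$ because $\Gamma$ is not a line. Insert this into \eqref{EQ: expansion}. If $\sigma\neq1$, the coefficient of $t^{1-\sigma}$ is $R_{1-\sigma}+\lambda R'$. If $\sigma=1$, the coefficient of $t$ is
$$R_1+\lambda R_0'+\tfrac12\lambda^2R''+\tfrac12\lambda^3h''R'.$$
In both cases $R'\in\C R$, so $R(s)$ is a multiple of a constant vector $R_*$.

Taking $\lambda=0$ shows that $R_j\in\C R_*$ for $0\neq j\leq1$. The coefficient of $t$ then gives $R_0'\in\C R_*$. Thus $f=\chi_1R_*+\tilde f+\mathrm{const}$, where $\chi_1$ has order $-\sigma$ and $\tilde f$ has order greater than $1$. From $g_{tt}=O(t^{-2})$ we get $\ip{R_*}{R_*}=0$. With $\chi_2=\ip{R_*}{\tilde f}$ we therefore have $g=2\,d\chi_1d\chi_2+o(1)$. For generic $s$ we have $\partial_s\chi_i=O(t\,\partial_t\chi_i)$, and hence
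$$g_{ss}=O(t^2g_{tt})+o(1).$$
For $\Gamma=\cQ$ this contradicts the unboundedness of $g_{ss}$. For $\Gamma\neq\cQ$ it shows that $\Gamma$ is a null curve, hence a line, contradicting Lemma \ref{LEM: polar}.
\end{proof}

\begin{proof}[\textsc{Proof of Theorem \ref{THM: sphere}}]
Take a generic good circle $z(\theta)=e^{i\theta}z_++e^{-i\theta}z_-$, parametrized by arc length. Here $z_-=\overline{z_+}$ and $Q(z_\pm)=0$. Let $n\in\R^3$ be a unit normal of its plane. Put $\gamma(\theta)=f(z(\theta))$ and $\eta(\theta)=df_{z(\theta)}(n)$, and let $W$ be the direction space of $\aff\gamma$. The orthogonal projection $\eta^W$ of $\eta$ to $W$ is perpendicular to $\gamma'$ and $\gamma''$. Hence
\begin{equation}\label{EQ: mu}
\eta^W=\mu\,\gamma'\times\gamma'',\qquad\mu\,\gamma''=\eta^W\times\gamma',
\end{equation}
for a function $\mu$. Since the circle is good, $\mu\not\equiv0$. By Lemma \ref{LEM: two forms}, the function $\mu^2=\ip{\eta^W}{\eta^W}/\ip{\gamma''}{\gamma''}$ is rational on the complex line $L\subset\C P^2$ containing the circle. On $L$ we have the coordinate $e^{2i\theta}$, with $L\cap\cQ=\{0,\infty\}$. We estimate $\mu$ at all points of $L$.

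\emph{Points on no polar curve.} Here $\gamma'$ and $\eta$ are bounded. By \eqref{EQ: mu}, $\mu$ is bounded provided that $\gamma''$ does not tend to zero. Over the set where the branches of $df$ are holomorphic, consider the algebraic set of pairs $(x,\C v)$ with $\alpha_x(v,v)=0$. Its fibres are finite, because $\alpha_x\neq0$ by the Gauss equation. They are empty over $\Omega$, since independent real binary quadratic forms have no common non-real zero. So this set has dimension at most one, and a generic line avoids it. Along each of the finitely many remaining non-polar curves, $\alpha$ has order at most $0$, again by the Gauss equation. Its leading coefficient does not vanish in a generic direction. Thus $\mu$ is bounded in both cases.

\emph{Points on a polar curve $\Gamma\neq\cQ$.} Here both $\theta$ and $t$ are local coordinates on $L$, and $\eta=O(t^{-\sigma-1})$. Lemma \ref{LEM: order} gives $\mu=O(t)$.

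\emph{Points on $\cQ$.} Here $t$ is comparable to $e^{\mp2i\theta}$, so $\gamma'\wedge\gamma''$ has order at most $1-\sigma$. In an affine chart, the vector $n$ at $z(\theta)$ satisfies $ds(n)=O(t^{1/2})$ and, because $\ip nz=0$, also $dt(n)=O(t^{3/2})$. Thus $\eta=O(t^{1/2-\sigma})$ and $\mu=O(t^{-1/2})$.

It follows that $\mu^2=a+be^{2i\theta}+\bar be^{-2i\theta}$. A polar curve other than $\cQ$ would have degree at least two and would produce two double zeros of $\mu^2$, which is impossible. So $\cQ$ is the only polar curve. Put $P=f$ in case (A) and $P=\pi$ in case (B). By Lemma \ref{LEM: polar}, $P$ is the restriction to $S^2$ of a homogeneous polynomial map of some degree $k\geq1$ which is not divisible by $Q$. (In (A), $\varphi^2$ is constant on $S^2$, and the sign of $\varphi$ is constant off the finitely many zeros of $F$.) In (B) the degree $k$ is even.

Write $P(z(\theta))=\sum_jP_je^{ij\theta}$. Then $P_k=P(z_+)\neq0$ and $P_{k-2}=dP_{z_+}(z_-)$. As $e^{i\theta}\to\infty$ we have $\eta=O(|e^{i\theta}|^{k-1})$, where in (B) we use $\ip\eta\eta=1$. Since $\mu$ stays away from zero in this limit, \eqref{EQ: mu} gives
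$$(P\circ z)'\wedge(P\circ z)''=O(|e^{i\theta}|^{k-1}).$$
If there were a largest $j>0$ with $P_k\wedge P_j\neq0$, the left hand side would contain a nonzero term of frequency $k+j$. Hence all $P_j$ with $j>0$ are multiples of $P_k$.

Suppose $k\geq3$. Then $dP_{z_+}(z_-)\in\C P(z_+)$ on a Zariski dense subset of $\cQ\times\cQ$, and so everywhere on it. Thus $P$ has constant direction along $\cQ$. This direction is real because $P$ is real. Hence $P\circ z$ lies in a line and $\gamma$ is planar, contradicting $\dim W=3$.

So $k\leq2$. In case (A), $\gamma$ is again planar. In case (B) we have $k=2$, and along the circle $\psi'^2=1-\|\pi'\|^2=a_0+a_1\cos(4\theta+2\theta_0)$ with $a_1\geq0$. Since $\psi$ is periodic, the minimum of this function is zero. Thus $\psi'^2=2a_1\cos^2(2\theta+\theta_0)$. It follows that $\gamma'''=-4\gamma'$, so $\gamma$ is planar in this case too. This contradiction proves the theorem.
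\end{proof}

\section{Symmetric spaces of compact type}
\label{SECT: compact type}

\begin{theorem}\label{THM: main}
Let $X$ be a symmetric space of compact type and rank $r$. For an isometric immersion $f:X\to E$ the following are equivalent:
\begin{enumerate}[(i)]
\item $f$ is extrinsically symmetric.
\item $f$ maps every maximal torus onto a Clifford torus.
\item $f$ maps every maximal torus into an affine subspace of dimension at most $2r+1$.
\end{enumerate}
\end{theorem}

The implication (i)$\implies$(ii) is \cite[Theorem 2.5]{EHQ}, and (ii)$\implies$(iii) is clear. To prepare the remaining implication, assume (iii) and let $X=G/K$ be simply connected. Fix a maximal abelian subspace $\lieA\subset\lieP$. By Lemma \ref{LEM: Cartan} and Proposition \ref{PROP: criterion}, $\alpha(g\,\cdot,g\,\cdot)|_\lieA$ has the form \eqref{EQ: normal form} for each $g\in G$. Since $G$ is simply connected, we obtain isomorphisms
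$$\omega^g=(\omega_1^g,\dots,\omega_r^g):\lieA\to\R^r$$
depending smoothly on $g$.

Let $\beta$ be a root and $u\in\lieA$ a unit vector orthogonal to $\ker\beta$. For each unit vector $w$ in the root space $\lieP_\beta$ there is $Z\in\lieK$ with
$$[Z,\ker\beta]=0,\qquad[Z,u]=w,\qquad[Z,w]=-u.$$
Then $\exp(\pi Z)$ acts on $\lieA$ as the reflection $s_\beta$. Moreover, $u$ and $w$ span the tangent plane of a totally geodesic immersion of a round $2$-sphere.

Let $e_1,\dots,e_r$ be the standard basis of $\R^r$. The next lemma is an extrinsic counterpart of the description in \cite{EHQ2} of the roots of a space with rectangular unit lattice.

\begin{lemma}\label{LEM: roots}
Put $\omega(t)=\omega^{g\exp(tZ)}$.
\begin{enumerate}[(i)]
\item $\dot\omega(t)=\ip u\cdot\,c(t)$ for some $c(t)\in\R^r$.
\item There is a vector $\rho_\beta$ of the form $e_i$ or $e_i\pm e_j$ ($i\neq j$), independent of $g$ and $w$, with $\ip{\rho_\beta}{\omega^g}\in\R\beta$. The reflection $\tau$ in $\rho_\beta^\perp$ satisfies $\omega(\pi)s_\beta=\tau\omega(0)$.
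\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to consider $g=1$ and $t=0$. By the Gauss equation, $\ip{\alpha(x,y)}{\alpha(z,w)}$ is symmetric in $x,y,z\in\lieA$. In view of \eqref{EQ: normal form}, this means that $\ip{n_i}{\alpha(z,w)}=c_i\omega_i(z)$ for some $c_i\in\R$. Differentiating $q(\exp(tZ)v)=\sum_i\omega_i(t)(v)^4$ gives
$$\sum_i\omega_i(v)^3\dot\omega_i(v)=\ip uv\ip{\alpha(v,v)}{\alpha(v,w)}=\ip uv\sum_ic_i\omega_i(v)^3 .$$
The claim follows because the monomials $\omega_i^3\omega_j$ are linearly independent.

(ii) By the uniqueness in Lemma \ref{LEM: Cartan}, $\omega(\pi)s_\beta=\tau\omega(0)$ for a signed permutation $\tau$. Since $\det\omega(t)$ does not change sign, $\det\tau=-1$. By (i), $\omega(t)|_{\ker\beta}$ is constant, so $\tau$ fixes the hyperplane $\omega(0)(\ker\beta)$ pointwise. Hence $\tau$ is a reflection, with normal vector $\rho_\beta$ of the stated form, and $\ip{\rho_\beta}{\omega^g}\in\R\beta$. This last condition determines $\pm\rho_\beta$, which is therefore constant by continuity.
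\end{proof}

\begin{proof}[\textsc{Proof of Theorem \ref{THM: main}}]
We argue by induction on $r$. Join two indices $i,j\in\{1,\dots,r\}$ by an edge if $e_i\pm e_j$ occurs, up to sign, among the $\rho_\beta$.

Suppose that this graph is disconnected. Then the roots, which span $\lieA^*$, fall into two non-empty sets with independent spans. Such sets are mutually orthogonal, as one sees by applying root reflections. Thus $X=X_1\times X_2$, and $\alpha(TX_1,TX_2)=0$ by \eqref{EQ: normal form}. By \textsc{Moore}'s lemma \cite{Moore71}, this implies that $f$ is a product of isometric immersions into orthogonal subspaces. The numbers $d(T)$ of the factors add up, and each is at least twice the rank. So both factors satisfy (iii), and induction applies.

Now let the graph be connected. By Proposition \ref{PROP: criterion} it suffices to show that $dq_v(\lieA^\perp)=0$ for $v\in\lieA$, together with all $G$-translates of this equation. Use the notation of Lemma \ref{LEM: roots}, and let $\delta$ be a root not proportional to $\beta$. The derivative of $\ip{\rho_\delta}{\omega(t)}$ lies in $\R\delta\cap\R\beta=0$, so
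\begin{equation}\label{EQ: c}
\ip{\rho_\delta}{c(t)}=0 .
\end{equation}
If these roots $\delta$ span $\lieA^*$, then $c=0$, and $q(g\exp(tZ)v)$ is constant in $t$. So $dq_{gv}(gw)=0$ for all $v\in\lieA$ and $w\in\lieP_\beta$. If this happens for every $\beta$, we are done.

Otherwise there is a root $\beta$ for which the roots $\delta\notin\R\beta$ span a complement of $\R\beta$. They are then orthogonal to $\beta$. The form $\ip{\rho_\delta}{\omega(t)}$ is thus invariant under $s_\beta$, and it is constant in $t$ by \eqref{EQ: c}. Lemma \ref{LEM: roots} gives $\tau\rho_\delta=\rho_\delta$, that is, $\rho_\delta\perp\rho_\beta$. Since the graph is connected, only two cases remain.

If $\rho_\beta=e_i$, then $r=1$. All geodesics lie in $3$-spaces, and Theorem \ref{THM: sphere} applies to the totally geodesic sphere tangent to $gu$ and $gw$, for any root vector $w$. Hence $dq_{gu}(gw)=0$, as required.

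If $\rho_\beta=e_i\pm e_j$, then $r=2$ and $X=X_1\times X_2$ has two factors of rank one, corresponding to $e_1+e_2$ and $e_1-e_2$. Let $v_1$ and $v_2$ be nonzero vectors tangent to the two factors at the same point. They span the tangent plane of a maximal torus, and \eqref{EQ: normal form} gives
$$\alpha(v_l,v_l)=\omega_1(v_l)^2(n_1+n_2),\qquad q(v_1+v_2)=q(v_1)+q(v_2)+6\sqrt{q(v_1)q(v_2)} .$$
As $v_1$ and $v_2$ vary independently, all the vectors $\alpha(v_l,v_l)$ at a given point lie on one line. By the Codazzi equation, each totally geodesic $2$-sphere tangent to a factor is mapped into a $3$-space, and so onto a round sphere. Hence $q(v_l)$ depends only on the base point and on $\|v_l\|$. The displayed formula now shows that $q$ is invariant under the isotropy group at each point, so $dq_v(\lieA^\perp)=0$.
\end{proof}

Together with the classification of submanifolds with planar geodesics \cite{Little,Saka} we obtain:

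\begin{corollary}
Let $f$ be an isometric immersion of a compact rank one symmetric space of dimension at least two into a Euclidean space. If each geodesic is mapped into an affine $3$-space, then $f$ covers a round sphere or a Veronese embedded projective space.
\end{corollary}

\begin{remark}\label{REM: sharp}
The bound $2r+1$ is optimal for every extrinsically symmetric space $X\subset\R\oplus E'$ of compact type. Choose the splitting so that the first coordinate $x_1$ is not constant on $X$. Let $c$ be an embedded plane curve of unit speed whose curvature $\kappa$ vanishes on part, but not all, of the range of $x_1$. Then $(x_1,x')\mapsto(c(x_1),x')$ embeds $X$ isometrically, with $d(T)\leq2r+2$ for all $T$. The squared norm of the second fundamental form increases by the non-constant function $\kappa(x_1)^2\|\nabla x_1\|^4$. So the new embedding is not extrinsically symmetric.

Intrinsic symmetry cannot be dropped either. Every geodesic of a Zoll surface in $\R^3$ is a totally geodesic $1$-torus spanning at most three dimensions.
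\end{remark}

\section{Symmetric spaces with a Euclidean factor}
\label{SECT: flat factor}

Theorem \ref{THM: main} does not hold for all compact symmetric spaces, even with $2r$ in place of $2r+1$: take the product of an extrinsically symmetric space with a closed plane curve that is not a circle. For the bound $2r$, flat factors of this kind are the only exceptions.

\begin{theorem}\label{THM: flat factor}
Let $X$ be a compact symmetric space of rank $r$ and $f:X\to E$ an isometric immersion. Then $d(T)=2r$ for all maximal tori if and only if, after lifting to universal covers, $f$ is the product of an extrinsically symmetric immersion and an isometric immersion of a flat $l$-torus into $\R^{2l}$. Either factor may be a point.
\end{theorem}

Such products satisfy $d(T)=2r$ by \cite[Theorem 2.5]{EHQ}. For the converse let $X=T^k\times Y$ and $Y=G/K$ be as in Section \ref{SECT: tori}. We assume that $E=\aff f(X)$, with the barycenter of $f$ as origin.

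We need two standard facts about the \emph{relative nullity} $\ker\alpha$ (see \cite[Ch.\ 7]{DT} and \cite{CK}). First, on an open set where it has constant dimension, it is tangent to a totally geodesic foliation whose leaves are mapped onto open parts of affine subspaces. The dimension is the same at the endpoint of a geodesic segment that otherwise runs in a leaf. Second, for a flat $k$-manifold in codimension $p$, the dimension is at least $k-p$.

\begin{lemma}\label{LEM: equivariant}
If $d(T)=2r$ for all $T$, then $f$ is equivariant for an orthogonal representation of $G$ on $E$.
\end{lemma}

\begin{proof}
Let $O$ be the open set of points $x$ such that $\aff f(T)$ is not orthogonal to $\lieA^\perp\subset T_xX$ for some $T\ni x$. Where $\ker\alpha=0$, Lemma \ref{LEM: Cartan} shows that $\lieA$ and $\alpha(\lieA,\lieA)$ span the direction space of $\aff f(T)$. So $\ker\alpha\neq0$ on $O$.

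Suppose $O\neq\emptyset$, and follow a geodesic in a leaf of the open subset of $O$ where $\dim\ker\alpha$ is minimal. By Lemma \ref{LEM: Cartan} it is tangent to $T^k$. All its points therefore lie on the same maximal tori, and $df(w)$ is constant along it for each $w\in TY$. Hence it cannot leave $O$, and by the first fact above it stays in the leaf forever. Its image is then a straight line, contradicting compactness. So $O=\emptyset$.

It follows that the derivative of $\|f(x)-f(x')\|^2$ along $\lieN_T$ vanishes for $x,x'\in T$. By Lemma \ref{LEM: generate} this function is $G$-invariant. So the action of $G$ extends to isometries of $E$, and these fix the barycenter.
\end{proof}

We recall the description of spherical representations \cite[Ch.\ V, \S4]{Helg}, which is used in \cite{EHQ2} to construct extrinsically symmetric embeddings. Let $\cW$ be the Weyl group of $Y$. An irreducible complex $G$-module $V_\lambda$ with a $K$-fixed unit vector $v_\lambda$ is determined by its highest restricted weight $\lambda\in\lieA_Y^*$. The vector $v_\lambda$ is unique up to a factor, and it has a nonzero component of each weight in $\cW\lambda$. The conjugate module is $V_{\lambda^*}$, where $\cW\lambda^*=-\cW\lambda$.

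Let $Y_j$ be the irreducible factors of $Y$, with ranks $s_j$, and put $s=\sum s_j=r-k$. Let $Y_\lambda$ be the product of those factors whose groups act nontrivially on $V_\lambda$. Its rank $s_\lambda$ is the dimension of the span of $\cW\lambda$. For $\lambda\neq0$ the orbit $\cW\lambda$ sums to zero, so $|\cW\lambda|\geq s_\lambda+1$. If $\lambda=\lambda^*$, then $|\cW\lambda|\geq2s_\lambda$.

\begin{proof}[\textsc{Proof of Theorem \ref{THM: flat factor}}]
By Lemma \ref{LEM: equivariant} we can write $E\otimes\C=\bigoplus V_\lambda\otimes M_\lambda$ and
$$f(z,eK)=\sum_\lambda v_\lambda\otimes m_\lambda(z),\qquad z\in T^k .$$
For $\lambda\neq0$ let $A_\lambda$ be the complex span of the components of $m_\lambda$. Its dimension is $d_\lambda=\dim M_\lambda$. Let $A_0$ be spanned by the components of $m_0$ and the constants.

The complex affine functions restricted to $T=T^k\times\exp(\lieA_Y)K$ form the space $\bigoplus_\nu e^{i\nu}B_\nu$ of dimension $2r+1$. Here $B_\nu$ is the sum of those $A_\lambda$ for which $v_\lambda$ has a nonzero component of weight $\nu$. The affine functions restricted to $T^k\times\{eK\}$ form the space $\sum A_\lambda$, of dimension at least $2k+1$. Let $d_\lambda'\leq d_\lambda$ be the dimension of $A_\lambda$ modulo $B_0$. Then
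\begin{equation}\label{EQ: count}
2r+1\geq\dim B_0+\sum_{\lambda\neq0}|\cW\lambda|\,d_\lambda,\qquad2k+1\leq\dim B_0+\sum_{\lambda\neq0}d_\lambda' .
\end{equation}
Group the occurring $\lambda\neq0$ into classes $\{\lambda,\lambda^*\}$. Let the \emph{cost} of a class be the sum of $|\cW\lambda|d_\lambda-d_\lambda'$ over its elements. By \eqref{EQ: count} the total cost is at most $2s$. There are four types of classes.
\begin{enumerate}[(a)]
\item $\lambda\neq\lambda^*$. The cost is at least $2s_\lambda$. Equality forces $d_\lambda=d_\lambda'=1$ and $|\cW\lambda|=s_\lambda+1$.
\item $\lambda=\lambda^*$ and $d_\lambda\geq2$. The cost is at least $2s_\lambda$. Equality forces $s_\lambda=1$ and $d_\lambda=d_\lambda'=2$.
\item $\lambda=\lambda^*$ and $A_\lambda$ consists of the constants. The cost is at least $2s_\lambda$. Equality forces $|\cW\lambda|=2s_\lambda$.
\item $\lambda=\lambda^*$ and $A_\lambda$ is spanned by one non-constant real function. The cost is at least $2s_\lambda-1\geq s_\lambda$. It equals $s_\lambda$ only if $s_\lambda=d_\lambda'=1$.
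\end{enumerate}
Since $f$ is isometric along $Y_j$, we have
\begin{equation}\label{EQ: isometric}
\dim Y_j=\sum_\lambda c_{j\lambda}\|m_\lambda(z)\|^2 ,
\end{equation}
where the Casimir eigenvalue $c_{j\lambda}$ is positive if $Y_j$ is a factor of $Y_\lambda$, and zero otherwise. So each $Y_j$ belongs to some class, and if it belongs to a class of type (d), then it belongs to a second class as well. The total cost is therefore at least $2s$, and equality holds throughout. Each $Y_j$ thus belongs either to exactly one class, which has type (a), (b) or (c), or to exactly two classes, both of type (d) with $Y_\lambda=Y_j$ of rank one.

Equality in \eqref{EQ: count} shows that each nonzero $B_\nu$ with $\nu\neq0$ equals an $A_\lambda$ with $\nu\in\cW\lambda$. It also shows that the images of the $A_\lambda$ modulo $B_0$ are independent. Consequently, if $d_\lambda'>0$, then $v_\lambda$ has no weights outside $\cW\lambda$. For type (d) this says that the orbit map $gK\mapsto gv_\lambda$ sends the geodesics of $Y_j$ to great circles, so $Y_j$ has constant curvature $\|\lambda\|^2$. This cannot hold for two different $\lambda$. Hence type (d) does not occur.

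Thus $Y$ is the product of the $Y_\lambda$, one for each class, and
$$f(z,y)=c(z)+\sum f_\lambda(z,y_\lambda),$$
with summands in mutually orthogonal subspaces. For type (c), $f_\lambda$ does not depend on $z$. It is an equivariant isometric immersion of $Y_\lambda$ whose maximal tori span $2s_\lambda$ dimensions, so it is extrinsically symmetric by Lemma \ref{LEM: helices}.

For types (a) and (b), the $K$-fixed vectors in the corresponding real summand of $E$ form a plane. This plane is rotated by a circle group commuting with $G$, namely the complex scalars in (a) and the rotations of the real multiplicity space in (b). By \eqref{EQ: isometric}, $f_\lambda(z,eK)$ has constant length. Hence
$$f_\lambda(z,y_\lambda)=F_\lambda(\theta_\lambda(z),y_\lambda),$$
where $F_\lambda$ is an equivariant map on $S^1\times Y_\lambda$ and $S^1$ is the circle orbit. The map $F_\lambda$ is an isometric immersion, since its derivative along $S^1$ at the base point is $K$-fixed and hence orthogonal to $Y_\lambda$. Its maximal tori span $2(s_\lambda+1)$ dimensions, so it is extrinsically symmetric by Lemma \ref{LEM: helices}.

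Let $m$ be the number of classes of type (a) or (b), and put $l=k-m$. We have $B_0=A_0$, and this space has dimension $2l+1$ by \eqref{EQ: count}. Lifting the $\theta_\lambda$ by arc length, we obtain an isometric immersion
$$(c,\theta):\R^k\to\R^{2l}\oplus\R^m$$
of codimension $l$. A leaf of minimal relative nullity is complete and has dimension at least $m$. Since $c$ is bounded, the leaf is mapped isometrically onto a translate of $\R^m$. So each $\theta_\lambda$ is a $1$-Lipschitz function on $\R^k$ that agrees with arc length on some line. Such a function is the affine coordinate along that line.

Hence $\R^k=\R^l\oplus\R^m$ orthogonally, where $\theta$ is the second projection up to a translation, and $c$ is an isometric immersion of the first summand. Finally, $d\theta$ maps the lattice of $T^k$ to a discrete subgroup of $\R^m$. So this lattice meets $\R^l$ in a full lattice, and $c$ descends to a flat $l$-torus.
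\end{proof}

\begin{remark}
We do not classify the immersions with $d(T)\leq2r+1$ when $X$ has a Euclidean factor. They need not split as in Theorem \ref{THM: flat factor}. For instance, if $(c,\theta)$ is a closed plane curve of unit speed, then $(t,y)\mapsto(c(t),\,y\cos\theta(t),\,y\sin\theta(t))$ is an isometric immersion of $S^1\times S^n$ with $d(T)=5$.
\end{remark}

\end{document}
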